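\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\wnot{w_\mathrm{o}}
\def\bb{\mathfrak{b}}
\def\gg{\mathfrak{g}}
\def\nn{\mathfrak{n}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\id{\mathrm{id}}
\def\ModAlg{\text{-}\mathbf{ModAlg}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Berenstein--Schmidt Equivalences]{A Short Proof of the Berenstein--Schmidt Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein and Schmidt that taking highest weight vectors is an equivalence between factorizable $U_q(\gg)$-module algebras and $U_q(\gg^*)$-module algebras. One operator identity transfers the quantum Serre relations in both directions. The classical version, with $\bb_-$ in place of $U_q(\gg^*)$, is proved without quantum groups and without checking any Serre relation. We also show that factorizability is equivalent to local nilpotence of the raising operators.
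\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give elementary proofs of the two main theorems of Berenstein and Schmidt \cite[Main Theorems 1.6 and 1.12]{BS}, which classify the module algebras admitting a Gauss-type factorization.

Fix a complex semisimple Lie algebra $\gg=\bb_-\oplus\nn_+$, and let $U$ be the unipotent group with Lie algebra $\nn_+$. Write $\mathcal A_\gg$ for the category of commutative $\gg$-module algebras containing $\CC[U]$ as a module subalgebra, and $A^+$ for the algebra of $\nn_+$-invariants in $A$. An object $A$ is \emph{factorizable} if the multiplication map $A^+\otimes\CC[U]\to A$ is bijective. Such objects form a full subcategory $\mathcal C_\gg$.

\begin{maintheorem}[Theorems \ref{thm:action} \& \ref{thm:equiv}]
\label{main:classical}
Taking highest weight vectors gives a functor $P:\mathcal A_\gg\to\bb_-\ModAlg$, and its restriction to $\mathcal C_\gg$ is an equivalence of categories.
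\end{maintheorem}

Using $U_q(\gg)$ and $\CC_q[U]$ instead, and dropping commutativity, one obtains categories $\mathcal C^q_\gg\subset\mathcal A^q_\gg$. The role of $\bb_-$ then passes to the quantization $U_q(\gg^*)$ of the dual Lie bialgebra.

\begin{maintheorem}[Theorems \ref{thm:qaction} \& \ref{thm:qequiv}]
\label{main:quantum}
Taking highest weight vectors gives a functor $P_q:\mathcal A^q_\gg\to U_q(\gg^*)\ModAlg$, and its restriction to $\mathcal C^q_\gg$ is an equivalence of categories.
\end{maintheorem}

The actions on $A^+$ are given by explicit formulas, and the main difficulty is the Serre relations. In \cite{BS} these come from a series of theorems on Nichols algebras and braided cross products. The inverse functor uses a Yetter--Drinfeld structure on $\CC_q[U]$ over $U_q(\gg^*)$, the equivalence uses the dual canonical basis, and the classical relations are obtained by specialization or by an explicit induction. We know of no other proof in the literature.

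None of these tools is needed. Let $L_i$ and $R_i$ be left and right multiplication by the suitably normalized $i$-th generator of $\CC_q[U]$, and let $D_i$ denote the action of the generator $F_{i,1}$ of $U_q(\gg^*)$. By definition,
\[
F_i=-R_iK_i^{-1}+D_i+L_i .
\]
The three families on the right $q$-commute as operators on $A$, and the Serre polynomials $S_{ij}$ are additive on $q$-commuting families. The two outer families inherit the Serre relations from $\CC_q[U]$. Hence
\[
S_{ij}(F)=S_{ij}(D).
\]
Read in one direction, this identity gives the relations needed for $P_q$. Read in the other, it gives those needed for the inverse functor, which is an ordinary smash product. In the classical case, we find a copy of $\bb_-$ as a normalizer in the Lie algebra $\CC[U]\otimes\gg$, and the inverse functor is coinduction.

\begin{remark}
The theorems and the formulas for the actions are those of \cite{BS}. Additivity of $S_{ij}$ is a form of the standard fact that Serre elements are skew-primitive (see \cite[Chapter 4]{J}). Its consequence for sums of two families that already satisfy the Serre relations is used in \cite[Section 3.6]{BS}. Our simplification comes from applying the identity itself to operators on $A$, where it can also be used to subtract. The smash product follows the pattern of the structure theorems for bicomodule algebras (see, e.g., \cite{DPVZ}), although we do not use them. Coinduced algebras go back to Guillemin--Sternberg \cite{GS} and Blattner \cite{Bl}.
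\end{remark}

\begin{remark}
Our $\mathcal C_\gg$ and $\mathcal C^q_\gg$ are defined as in the introduction of \cite{BS}. Section 2 of that paper assumes that the raising operators are locally nilpotent and describes the categories by string parameters. Proposition \ref{prop:adapted} shows that the two descriptions agree, again without canonical bases. It also shows that under this assumption every object is factorizable. The proofs of the two theorems above do not depend on it.
\end{remark}

\section{Definitions, Notation, and Results}

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\gg$, with symmetrizers $d_i$. Associative algebras are unital and nonzero. We write $X$ for $\CC_q[U]$ or $\CC[U]$, according to context. The embedding of $X$ is part of the data of an object of $\mathcal A^q_\gg$ or $\mathcal A_\gg$, and morphisms are module algebra homomorphisms that are the identity on $X$. The multiplication map $A^+\otimes X\to A$ is denoted by $\mu$. We assume neither weight decompositions nor local nilpotence.

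\subsection{Quantum Factorization}

Here the ground field is $\CC(q)$. Put $q_i=q^{d_i}$ and $q_{ij}=q_i^{c_{ij}}=q_{ji}$. For a family $z=(z_i)_{i\in I}$ in an algebra and $i\ne j$, set
\[
S_{ij}(z)=\sum_{k=0}^{n}(-1)^k\begin{bmatrix}n\\k\end{bmatrix}_{q_i}z_i^{n-k}z_jz_i^k,\qquad n=1-c_{ij},
\]
with symmetric Gaussian binomial coefficients. Call $z$ a \emph{Serre family} if all $S_{ij}(z)$ vanish. This property is preserved by rescaling the $z_i$ and by passing to the opposite algebra.

Written out on generators, the module algebras of \cite{BS} are as follows.

\begin{definition}
Let $A$ be an algebra with commuting automorphisms $K_i$, $i\in I$.

(a) A \emph{$U_q(\bb_+)$-module algebra} structure is a Serre family $E$ of linear operators on $A$ with
\begin{equation}\label{eq:E}
K_jE_iK_j^{-1}=q_{ij}E_i,\qquad E_i(ab)=E_i(a)K_i(b)+aE_i(b).
\end{equation}
Then $A^+=\bigcap_i\ker E_i$ is a subalgebra stable under all $K_j$.

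(b) A \emph{$U_q(\gg)$-module algebra} structure consists of such an $E$ and a Serre family $F$ with
\begin{gather}
K_jF_iK_j^{-1}=q_{ij}^{-1}F_i,\qquad F_i(ab)=F_i(a)b+K_i^{-1}(a)F_i(b),\label{eq:F}\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.\label{eq:EF}
\end{gather}

(c) A \emph{$U_q(\gg^*)$-module algebra} structure consists of Serre families $D$ and $G$ such that $[D_i,G_j]=0$, the family $D$ satisfies \eqref{eq:F}, and
\begin{equation}\label{eq:G}
K_jG_iK_j^{-1}=q_{ij}^{-1}G_i,\qquad G_i(ab)=G_i(a)K_i^{-1}(b)+aG_i(b).
\end{equation}
The operators $D_i$ and $G_i$ are called $F_{i,1}$ and $F_{i,2}$ in \cite{BS}.
\end{definition}

The algebra $X=\CC_q[U]$ has generators $x_i$ and defining relations $S_{ij}(x)=0$. Put $y_i=x_i/(q_i-q_i^{-1})$. On any algebra containing $X$, let $L_i$ and $R_i$ be left and right multiplication by $y_i$. The $U_q(\gg)$-module algebra structure of $X$ is determined by
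\[
K_i(x_j)=q_{ij}^{-1}x_j,\qquad E_i(x_j)=\delta_{ij},\qquad F_i=L_i-R_iK_i^{-1}.
\]
The only structural fact about $X$ needed for Main Theorem \ref{main:quantum} is
\begin{equation}\label{eq:socle}
X^+=\CC(q).
\end{equation}
This is \cite[Lemma 1.2.15]{L}: by \cite[Theorem 33.1.3]{L}, $X$ is Lusztig's algebra $\mathbf f$ with $v=q^{-1}$ and scalars extended, and $E_i$ is his operator $r_i$.

\begin{theorem}
\label{thm:qaction}
Every $A\in\mathcal A^q_\gg$ is a $U_q(\gg^*)$-module algebra under the given $K_i$ and
\begin{equation}\label{eq:DG}
D_i=F_i-L_i+R_iK_i^{-1},\qquad G_i=L_iK_i^{-1}-R_i .
\end{equation}
These operators preserve $A^+$.
\end{theorem}

The proof is in Section \ref{pf:qaction}. Morphisms of $\mathcal A^q_\gg$ commute with the operators \eqref{eq:DG}, so we obtain the functor $P_q$. The next theorem, proved in Section \ref{pf:qequiv}, inverts it.

\begin{theorem}
\label{thm:qequiv}
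\textup{(a)} For every $U_q(\gg^*)$-module algebra $B$, the space $B\otimes X$ underlies an object $B\#X$ of $\mathcal C^q_\gg$ with $P_q(B\#X)=B$.

\textup{(b)} The assignment $B\mapsto B\#X$ is a functor, quasi-inverse to the restriction of $P_q$ to $\mathcal C^q_\gg$.
\end{theorem}

\subsection{Classical Factorization}

Now the ground field is $\CC$, module algebras are commutative, and $e_i,f_i,h_i$ are the Chevalley generators of $\gg$. The $\gg$-module algebra $X=\CC[U]$ is the dual Verma module of highest weight $0$, with $\nn_+$ acting by infinitesimal right translations. Thus, if $\epsilon:X\to\CC$ is evaluation at the identity, the pairing $(u,x)\mapsto\epsilon(u(x))$ identifies $X$ with the graded dual of $U(\nn_+)$, and
\begin{equation}\label{eq:fixed}
\epsilon(\xi(x))=0\qquad(\xi\in\bb_-,\ x\in X).
\end{equation}
The elements $x_i\in X$ are determined by $e_j(x_i)=\delta_{ij}$ and $\epsilon(x_i)=0$.

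\begin{theorem}
\label{thm:action}
Every $A\in\mathcal A_\gg$ is a $\bb_-$-module algebra under
\[
h_i\rhd a=h_i(a),\qquad f_i\rhd a=f_i(a)-x_ih_i(a).
\]
This action preserves $A^+$.
\end{theorem}

As before, this defines the functor $P$.

\begin{theorem}
\label{thm:equiv}
\textup{(a)} For every $\bb_-$-module algebra $B$, the algebra $B\otimes X$ underlies an object $Q(B)$ of $\mathcal C_\gg$ with $P(Q(B))=B$.

\textup{(b)} The assignment $Q$ is a functor, quasi-inverse to the restriction of $P$ to $\mathcal C_\gg$.
\end{theorem}

These two theorems are proved in Sections \ref{pf:action} and \ref{pf:equiv}.

\subsection{Adapted Algebras}

This subsection covers both settings; in the classical one, read $e_i$ for $E_i$. Let $\ii=(i_1,\dots,i_m)$ be a reduced word for the longest element $\wnot$ of the Weyl group. For $\jj\in\ZZ_{\ge0}^m$, let $E_\ii^{(\jj)}=E_{i_m}^{(j_m)}\cdots E_{i_1}^{(j_1)}$ be the product of divided powers.

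Suppose that each $E_i$ is locally nilpotent on $A$. For $a\neq0$, let $\nu_\ii(a)$ be the lexicographically largest $\jj$ with $E_\ii^{(\jj)}(a)\ne0$, and denote this nonzero vector by $E_\ii^{(top)}(a)$. Following \cite{BS}, call $A$ \emph{$\ii$-adapted} if $E_\ii^{(top)}(a)\in A^+$ for all $a\ne0$.

\begin{proposition}
\label{prop:adapted}
For an object $A$ of $\mathcal A^q_\gg$ or $\mathcal A_\gg$, the following are equivalent.
\begin{enumerate}
\item Each $E_i$ is locally nilpotent on $A$.
\item $A$ is factorizable.
\item Condition \textup{(1)} holds and, for every reduced word $\ii$ for $\wnot$, the algebra $A$ is $\ii$-adapted and $\nu_\ii(A\setminus\{0\})=\nu_\ii(X\setminus\{0\})$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{pf:adapted}. The condition that defines the categories in \cite[Section 2]{BS} follows from (3) and includes (1). It is therefore equivalent to factorizability.

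\begin{remark}
The implication (1)$\Rightarrow$(2) is essentially the structure theorem for $q$-boson modules, stated by Kashiwara \cite[Remark 3.4.10]{K} and proved by Nakashima; see \cite{M,F} for Hopf-algebraic treatments. String parameters come from \cite{BZ}. Our proof of (2)$\Rightarrow$(3) adapts the argument, based on Abhyankar's inequality, that a valuation of full rank has one-dimensional leaves (see, e.g., \cite[Section 6]{EHM}).
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:qaction}}
\label{pf:qaction}

Say that an ordered pair of families $(u,v)$ \emph{$q$-commutes} if $u_iv_j=q_{ij}v_ju_i$ for all $i,j\in I$.

\begin{lemma}
\label{lem:serre}
\textup{(a)} If $(u,v)$ $q$-commutes, then $S_{ij}(u+v)=S_{ij}(u)+S_{ij}(v)$.

\textup{(b)} Let $z$ be a Serre family, and let $K_j$ be commuting invertible elements with $K_jz_iK_j^{-1}=q_{ij}^{-1}z_i$. Then $zK=(z_iK_i)$ and $zK^{-1}=(z_iK_i^{-1})$ are Serre families.
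\end{lemma}

\begin{proof}
(a) Put $c=c_{ij}$ and $[a,w]_e=aw-q_i^ewa$. Left and right multiplication by $z_i$ commute. So, by Gauss's binomial formula, $S_{ij}(z)$ is obtained from $z_j$ by applying the operators $[z_i,-]_e$, $e=c,c+2,\dots,-c$, in any order.

Take $z=u+v$ and treat the two summands of $z_j$ separately. To $v_j$, apply the operators in increasing order of $e$. If $w$ is a polynomial in $v_i,v_j$ of bidegree $(r,1)$, then $[u_i,w]_{c+2r}=0$. So $u_i$ drops out at each step, and the result is $S_{ij}(v)$. To $u_j$, apply them in decreasing order. If $w$ is a polynomial in $u_i,u_j$ of bidegree $(r,1)$, then $[v_i,w]_{-c-2r}=0$, so the result is $S_{ij}(u)$.

(b) Moving all the $K$'s to the right in $z_{k_1}K_{k_1}^{\pm1}\cdots z_{k_p}K_{k_p}^{\pm1}$ produces the scalar $\prod_{r<s}q_{k_rk_s}^{\mp1}$. It does not depend on the order of the indices, so it is the same for all terms of $S_{ij}$.
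\end{proof}

The next lemma will be used in both directions.

\begin{lemma}
\label{lem:key}
Let $A$ be a $U_q(\bb_+)$-module algebra containing $X$ as a module subalgebra. Let $F$ and $D$ be families of linear operators on $A$ related by
\[
F_i=D_i+T_i,\qquad T_i=L_i-R_iK_i^{-1}.
\]
Then $F$ makes $A$ an object of $\mathcal A^q_\gg$ if and only if $D$ is a Serre family that satisfies \eqref{eq:F}, vanishes on $X$, and commutes with all $E_j$.
\end{lemma}

\begin{proof}
The families $L$ and $R$ are Serre families and commute with each other. Conjugation by $K_j$ multiplies both $L_i$ and $R_i$ by $q_{ij}^{-1}$. The operators $T_i(a)=y_ia-K_i^{-1}(a)y_i$ satisfy \eqref{eq:F} and restrict to the given action of $F_i$ on $X$. Hence $F$ satisfies \eqref{eq:F} and extends that action if and only if $D$ satisfies \eqref{eq:F} and vanishes on $X$. Assume from now on that this holds. Applying the Leibniz rules to $y_ja$ and $ay_j$ gives
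\begin{gather}
D_iL_j=q_{ij}L_jD_i,\qquad D_iR_j=R_jD_i,\label{eq:DLR}\\
E_iL_j=L_jE_i+\frac{\delta_{ij}K_i}{q_i-q_i^{-1}},\qquad
E_iR_j=q_{ij}^{-1}R_jE_i+\frac{\delta_{ij}}{q_i-q_i^{-1}}.\label{eq:ELR}
\end{gather}

By \eqref{eq:ELR} and $E_iK_j^{-1}=q_{ij}K_j^{-1}E_i$, the commutator $[E_i,T_j]$ equals the right side of \eqref{eq:EF}. So \eqref{eq:EF} is equivalent to $[E_i,D_j]=0$.

We have $K_i^{-1}D_j=q_{ij}D_jK_i^{-1}$ and $K_i^{-1}L_j=q_{ij}L_jK_i^{-1}$. Together with \eqref{eq:DLR}, this shows that the pairs
\[
(-RK^{-1},D),\qquad(-RK^{-1},L),\qquad(D,L)
\]
all $q$-commute. Lemma \ref{lem:serre} now gives
\[
S_{ij}(F)=S_{ij}(-RK^{-1})+S_{ij}(D)+S_{ij}(L)=S_{ij}(D).\qedhere
\]
\end{proof}

Let $A\in\mathcal A^q_\gg$. By Lemma \ref{lem:key}, $D$ is a Serre family that satisfies \eqref{eq:F} and preserves $A^+$.

The operators $G_i(a)=y_iK_i^{-1}(a)-ay_i$ satisfy \eqref{eq:G} by inspection. They form a Serre family by Lemma \ref{lem:serre}, because $(LK^{-1},-R)$ $q$-commutes. By \eqref{eq:DLR}, $D_i$ commutes with $L_jK_j^{-1}$ and with $R_j$, hence with $G_j$. Finally, \eqref{eq:ELR} gives
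\[
E_iG_j=(q_{ij}L_jK_j^{-1}-q_{ij}^{-1}R_j)E_i,
\]
so $G_j$ preserves $A^+$.\qed

\subsection{Proof of Theorem \ref{thm:qequiv}}
\label{pf:qequiv}

(a) We first construct the algebra. Let $H=X\rtimes\CC(q)[K_i^{\pm1}:i\in I]$ be the usual quantum Borel algebra, with $K_i$ grouplike and
\[
\Delta(y_i)=y_i\otimes1+K_i\otimes y_i .
\]
(This coproduct respects the Serre relations by Lemma \ref{lem:serre}(a).) By Lemma \ref{lem:serre}(b) and \eqref{eq:G}, letting $y_i$ act as $G_iK_i$ makes $B$ an $H$-module algebra. Form the smash product $B\rtimes H$, that is, the space $B\otimes H$ with $hb=h_{(1)}(b)h_{(2)}$.

Since $\Delta(X)\subset H\otimes X$, the subspace $A=B\otimes X$ is a subalgebra. Conjugation by $K_i$ preserves $A$ and extends the given automorphisms of $B$ and $X$. In $A$ we have
\begin{equation}\label{eq:cross}
y_jK_j^{-1}(b)-by_j=G_j(b)\qquad(b\in B,\ j\in I).
\end{equation}
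These relations suffice to move elements of $B$ to the left of elements of $X$. So $A$ is the quotient of the free product of $B$ and $X$ by \eqref{eq:cross}.

Next we define operators $E_i$ and $D_i$ on $A$ by the Leibniz rules in \eqref{eq:E} and \eqref{eq:F}. We take $E_i$ to be zero on $B$ and the given operator on $X$. We take $D_i$ to be the given operator on $B$ and zero on $X$. To see that they are well defined, it suffices to check that they respect \eqref{eq:cross}. Applied to its left side, $E_i$ gives
\[
\frac{\delta_{ij}}{q_i-q_i^{-1}}\bigl(K_iK_j^{-1}(b)-b\bigr)=0=E_iG_j(b),
\]
and $D_i$ gives
\[
q_{ij}y_jD_iK_j^{-1}(b)-D_i(b)y_j=y_jK_j^{-1}D_i(b)-D_i(b)y_j=G_jD_i(b)=D_iG_j(b),
\]
as required.

On $B\otimes X$, the three families are simply $K_i\otimes K_i$, $\id\otimes E_i$ and $D_i\otimes\id$. So $E$ and $D$ are Serre families, commute with each other, and satisfy the required relations with the $K_j$. By Lemma \ref{lem:key}, the operators $F_i=D_i+T_i$ make $A$ an object $B\#X$ of $\mathcal A^q_\gg$.

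By \eqref{eq:socle} we have $A^+=B$, so $A$ is factorizable. The operators \eqref{eq:DG} restrict to the original ones on $B$: for $D_i$ by construction, and for $G_i$ by \eqref{eq:cross}.

(b) Let $A\in\mathcal A^q_\gg$ be arbitrary, and let $\psi:B\to A^+$ be a homomorphism of $U_q(\gg^*)$-module algebras. By the definition of $G_j$ on $A$, the maps $\psi$ and $\id_X$ respect \eqref{eq:cross}. So $bx\mapsto\psi(b)x$ is an algebra homomorphism $B\#X\to A$. It intertwines $K_i$, $E_i$ and $D_i$ on $B$ and on $X$, hence everywhere by the Leibniz rules. It therefore also intertwines $F_i=D_i+T_i$. Since $B$ and $X$ generate $B\#X$, it is the unique morphism extending $\psi$.

Thus $B\mapsto B\#X$ is a functor left adjoint to $P_q$. The unit of the adjunction is the identity. The counit is $\mu:A^+\#X\to A$, which is an isomorphism exactly when $A\in\mathcal C^q_\gg$.\qed

\subsection{Proof of Theorem \ref{thm:action}}
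\label{pf:action}

Give $X\gg=X\otimes\gg$ the usual bracket of an action Lie algebroid,
\[
[x\xi,x'\xi']=xx'[\xi,\xi']+x\,\xi(x')\,\xi'-x'\,\xi'(x)\,\xi .
\]
This Lie algebra acts on $A$ by the derivations $a\mapsto x\,\xi(a)$. It has subalgebras $X\bb_-$ and $X\nn_+$, and the joint kernel of $X\nn_+$ in $A$ is $A^+$. Hence $A^+$ is preserved by the Lie subalgebra
\[
\mathfrak s=\{w\in X\bb_- : [X\nn_+,w]\subset X\nn_+\}.
\]
By \eqref{eq:fixed}, the map $\epsilon\otimes\id:\mathfrak s\to\bb_-$ is a Lie algebra homomorphism. We claim that it is bijective.

For $e\in\nn_+$, the operator $[e,-]$ is the diagonal action on $X\otimes\gg$, and $[xe,w]\equiv x[e,w]$ modulo $X\nn_+$. So the isomorphism $X\bb_-\cong X\otimes(\gg/\nn_+)$ identifies $\mathfrak s$ with the space of $\nn_+$-invariants. An invariant is a $U$-equivariant map $U\to\gg/\nn_+$, so it is determined by its value at the identity. This proves injectivity. Next,
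\[
[e_j,h_i]=-c_{ij}e_j,\qquad[e_j,f_i-x_ih_i]=c_{ij}x_ie_j .
\]
So $h_i$ and $f_i-x_ih_i$ lie in $\mathfrak s$. Their images $h_i$ and $f_i$ generate $\bb_-$, which proves surjectivity.

The inverse isomorphism $\bb_-\to\mathfrak s$ defines the action $\rhd$.\qed

\subsection{Proof of Theorem \ref{thm:equiv}}
\label{pf:equiv}

(a) The coinduced module $\Hom_{U(\bb_-)}(U(\gg),B)$ is a $\gg$-module algebra under
\[
(\xi\phi)(u)=\phi(u\xi),\qquad(\phi\phi')(u)=\phi(u_{(1)})\phi'(u_{(2)}).
\]
Let $Q(B)$ be the subalgebra of elements killed by some power of $\nn_+$. It is $\gg$-stable because $\nn_+$ acts nilpotently on $\gg$, and it is functorial in $B$. By the Poincar\'e--Birkhoff--Witt theorem, restriction identifies $Q(B)$ with the linear maps $U(\nn_+)\to B$ that vanish in large degrees. That is, $Q(B)=B\otimes X$ as an algebra, with $\nn_+$ acting on the second factor.

Suppose $A$ is a $\gg$-module algebra in which each element is killed by a power of $\nn_+$. Any algebra homomorphism $\pi:A\to B$ that is equivariant for $\bb_-\subset\gg$ lifts to a homomorphism of $\gg$-module algebras
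\begin{equation}\label{eq:lift}
\tilde\pi:A\to Q(B),\qquad\tilde\pi(a)(u)=\pi(u(a)).
\end{equation}
By \eqref{eq:fixed}, this applies to $\epsilon:X\to\CC\subset B$, whose lift is $x\mapsto1\otimes x$. Hence $Q(B)\in\mathcal C_\gg$, with $Q(B)^+=B\otimes1$.

The algebra homomorphism $\phi\mapsto\phi(1)$ is $\bb_-$-equivariant and equals $\id\otimes\epsilon$. It kills the $x_i$, so it is also equivariant for $\rhd$. Thus $\rhd$ is the original action on $B\otimes1$.

(b) Let $A\in\mathcal C_\gg$. Define an algebra homomorphism $\pi:A\to A^+$ by $\pi(bx)=b\,\epsilon(x)$ for $b\in A^+$ and $x\in X$. From \eqref{eq:fixed} and $f_i(b)=f_i\rhd b+h_i(b)x_i$ we get
\[
\pi(f_i(bx))=f_i\rhd\pi(bx),\qquad\pi(h_i(bx))=h_i\rhd\pi(bx).
\]
So \eqref{eq:lift} gives a homomorphism of $\gg$-module algebras $A\to Q(P(A))$. It sends $bx$ to $b\otimes x$, so it is an isomorphism in $\mathcal C_\gg$, natural in $A$. Together with (a), this proves the theorem.\qed

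\subsection{Proof of Proposition \ref{prop:adapted}}
\label{pf:adapted}

Let $N$ be $U_q(\nn_+)$ or $U(\nn_+)$. Grade $N$ and $X$ by the height of weights, so that $E_i$ and $x_i$ have degree $1$. Let $\epsilon$ be the projection of $X$ onto its degree $0$ part. We use two standard facts.

\begin{itemize}
\item[(i)] For every $n\geq1$, the space $N/\sum_iNE_i^n$ is finite-dimensional; see \cite[Proposition 5.9]{J} and \cite[Theorem 21.4]{H}.
\item[(ii)] $X$ is a domain, and $\dim X_{\le n}=O(n^m)$, where $m$ is the length of $\wnot$. Classically, $X$ is a polynomial ring in $m$ variables. For the quantum case see \cite[Section 1]{DK} and the PBW theorem \cite[Theorem 8.24]{J}.
\end{itemize}

The pairing $\epsilon(u(x))$ identifies $X$ with the graded dual of $N$ in the quantum case too. Indeed, the resulting map is injective by \eqref{eq:socle}, and $\dim N_n\le\dim X_n$ because $E$ is a Serre family.

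(1)$\Rightarrow$(2). By (i), each element of $A$ is killed by $N_n$ for all large $n$. So every nonzero $N$-submodule of $A$ contains a nonzero element of $A^+$. Likewise, every nonzero $N$-submodule of $A^+\otimes X$ contains a nonzero element of $A^+\otimes1$. As $\mu$ is $N$-linear, it is injective.

We can therefore choose a linear map $\pi:A\to A^+$ with $\pi(bx)=b\,\epsilon(x)$ for $b\in A^+$ and $x\in X$. The formula $\Phi(a)(u)=\pi(u(a))$, $u\in N$, defines an $N$-linear map $\Phi:A\to A^+\otimes X$ with $\Phi\mu=\id$. It is injective on $A^+$, hence injective. So $\mu$ is bijective.

(2)$\Rightarrow$(3). As an $N$-module, $A=A^+\otimes X$ is a direct sum of copies of $X$, so (1) holds. Fix $\ii$ and write $\nu=\nu_\ii$. In a direct sum, $\nu(a)$ is the largest value of $\nu$ on the nonzero components of $a$, and $E_\ii^{(top)}(a)$ is the sum of the values of $E_\ii^{(top)}$ on the components attaining it. The same holds for the weight components of an element of $X$. Hence $\nu(A\setminus\{0\})=\nu(X\setminus\{0\})$, and it remains to show that $E_\ii^{(top)}(z)$ is a scalar for each nonzero weight vector $z\in X$. Equivalently, we must show that
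\[
\tilde\nu(z)=(\nu(z),\deg z)\in\ZZ^{m+1}
\]
lies in the hyperplane $\Pi=\{(\jj,d):d=j_1+\dots+j_m\}$.

Let $z,z'$ be nonzero weight vectors, and let $r,s$ be maximal with $E_i^r(z)\neq0$ and $E_i^s(z')\ne0$. By the Leibniz rule, $E_i^{r+s+1}(zz')=0$, and $E_i^{r+s}(zz')$ is a nonzero multiple of $E_i^r(z)E_i^s(z')$. This product is nonzero by (ii). Iterating along $\ii$ gives $\tilde\nu(zz')=\tilde\nu(z)+\tilde\nu(z')$. Also, weight vectors with distinct values of $\tilde\nu$ are linearly independent: given a relation in a single degree, apply $E_\ii^{(\jj)}$ for the largest value $\jj$ of $\nu$ that occurs.

Let $V$ be the simple module whose highest weight $\rho$ is the sum of the fundamental weights, and let $v_\rho$ be a highest weight vector. Send $v\in V$ to the functional that takes $u\in N$ to the coefficient of $v_\rho$ in $uv$. This map $V\to X$ is $N$-linear and takes weight vectors to weight vectors. It is injective because it is injective on the line $V^+$.

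For $1\le k\le m$, let $z_k\in X$ be the image of an extremal vector of weight $s_{i_1}\cdots s_{i_k}\rho$. The top powers of $E_{i_1},\dots,E_{i_k}$ remove these reflections one at a time, and the last exponent is $1$. Hence
\[
\nu(z_k)=(*,\dots,*,1,0,\dots,0),
\]
with $1$ in position $k$, and $E_\ii^{(top)}(z_k)$ is a scalar. So $\tilde\nu(z_1),\dots,\tilde\nu(z_m)$ are linearly independent vectors in $\Pi$.

If $\tilde\nu(z)\notin\Pi$, then the $(n+1)^{m+1}$ monomials $z^{a_0}z_1^{a_1}\cdots z_m^{a_m}$ with $0\le a_k\le n$ have distinct values of $\tilde\nu$. They are then linearly independent and have degree $O(n)$, which contradicts (ii).

The implication (3)$\Rightarrow$(1) is trivial.\qed

\end{document}
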